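\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newcounter{assu}
\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{assumption}[assu]{Assumption}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\DeclareMathOperator{\diam}{diam}

\begin{document}

\title[A short proof of existence and uniqueness of optimal maps]{A short proof of existence and uniqueness of optimal transport maps in non-branching spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cavalletti and Huesmann proved that on a proper, non-branching metric measure space the optimal transport problem, with an absolutely continuous source and a strictly convex, non-decreasing function of the distance as cost, is solved by a unique map. Their hypothesis is that sets contracted slightly towards a point keep more than half of their measure. We give a short proof based on one convexity inequality and one finite covering. It needs neither a limit of discrete transports nor a measurable selection, and it allows any positive fraction in place of one half.
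\end{abstract}

\maketitle

\section{Introduction}

Given probability measures $\mu_0,\mu_1$ on a space $X$ and a cost $c$, the problem of Monge is to find a map attaining
\begin{equation}\label{E:monge}
\inf_{T_\sharp\mu_0=\mu_1}\int c(x,T(x))\,\mu_0(dx).
\end{equation}
Kantorovich enlarged the class of competitors to the set $\Pi(\mu_0,\mu_1)$ of all measures on $X\times X$ with marginals $\mu_0$ and $\mu_1$, called plans:
\begin{equation}\label{E:kant}
\inf_{\pi\in\Pi(\mu_0,\mu_1)}\int c(x,y)\,\pi(dx\,dy).
\end{equation}
The second problem has minimizers in great generality, so the first is solved once an optimal plan is shown to lie on a graph. For the squared distance and absolutely continuous $\mu_0$ this was done by Brenier \cite{Br} in $\R^n$, by McCann \cite{Mc} on Riemannian manifolds, by Ambrosio and Rigot \cite{ARi} in the Heisenberg group, by Bertrand \cite{Be} in Alexandrov spaces, and by Gigli \cite{Gi} in non-branching $\mathsf{CD}(K,N)$ spaces.

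Cavalletti and Huesmann \cite{CH} treated all costs $h(d(x,y))$, with $h$ strictly convex and non-decreasing, on proper non-branching spaces. Instead of a curvature bound they assumed that contracting a set towards a point for a short time $t$ preserves a fraction $f(t)$ of its measure, with $\limsup_{t\to0}f(t)>1/2$. They first extend this estimate to general cyclically monotone sets, using discrete approximations and a Hausdorff limit. If an optimal plan is not a graph, a selection theorem and a reduction to continuous maps then give two transports issuing from the same set. These cannot cross, although each keeps more than half of the measure.

Cavalletti and Mondino \cite{CM} and Kell \cite{Ke} adapted the comparison of two transports to essentially non-branching spaces, for powers of the distance; Kell's hypothesis retains the threshold $1/2$. We do not consider that setting here. The arguments of \cite{ARa,LMS} are of a different, infinitesimal nature, and require quantitative forms of non-branching.

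\medskip

This note gives a simpler proof of the theorem of \cite{CH}, under the weaker condition $\limsup_{t\to0}f(t)>0$. The idea is to \emph{push the bad set off itself}. Let $A$ be a compact set of points each having two destinations. We cover $A$ by finitely many cells and contract each cell towards a single point, in such a way that the contracted cells miss each other and also miss $A$. Their total measure is at least $f(t)m(A)$, and they lie in a shell around $A$ whose measure tends to zero with $t$. Hence $m(A)=0$.

Several ingredients are borrowed. Cells defined by a potential and finitely many targets are taken from \cite[Section 4]{CH}. Lemma \ref{L:convex} is a form of the convexity estimate used to interpolate $c$-concave functions \cite{CMS} and to show that transport geodesics do not cross. Its role here is modelled on an observation from Stechkin's theory of nearest points \cite{St,Za}: when geodesics do not branch, the interior points of a segment from $x$ to a nearest point of a set have only one nearest point in that set. For the distance cost, Bianchini and Cavalletti \cite{BC} show that the initial points of transport rays are negligible by moving them along the rays.

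Two steps are, to our knowledge, new. The cells are defined with a \emph{rescaled} cost, which drives them out of $A$ and makes a second transport unnecessary. The targets are chosen by a finite subcover, which makes the passage to the limit in their number unnecessary.

Section \ref{S:notation} contains the setting and the statement. Section \ref{S:assumption}, which is not used afterwards, compares our hypothesis with that of \cite{CH}. The proof is given in Sections \ref{S:evolution} and \ref{S:final}.

\section{Notation and main result}\label{S:notation}

Throughout, $(X,d,m)$ is a proper, non-branching metric measure space. By this we mean:
\begin{itemize}
\item[-] closed bounded sets are compact, and any two points are joined by a geodesic, parametrized on $[0,1]$ with constant speed;
\item[-] two geodesics that agree on $[0,t]$ for some $t\in(0,1)$ are equal;
\item[-] $m$ is a Borel measure, finite on compact sets.
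\end{itemize}
For $t\in(0,1)$, $x,y\in X$ and $A\subset X$, put
\begin{gather*}
Z_t(x,y):=\{z\in X: d(x,z)=t\,d(x,y),\ d(z,y)=(1-t)\,d(x,y)\},\\
A_{t,y}:=\bigcup_{x\in A}Z_t(x,y).
\end{gather*}
If $z\in Z_t(x,y)$, any geodesic from $x$ to $z$ followed by any geodesic from $z$ to $y$ is a geodesic passing through $z$ at time $t$. Thus $A_{t,y}$ is the set of positions at time $t$ of the geodesics from $A$ to $y$, and non-branching gives
\begin{equation}\label{E:nb}
Z_t(x,y)\cap Z_t(x,y')\neq\emptyset\quad\Longrightarrow\quad y=y'.
\end{equation}
If $A$ is compact, so is $A_{t,y}$, being the projection of a closed bounded set of pairs $(x,z)$.

\begin{assumption}\label{A:main}
For each compact $K\subset X$ there are $\delta\in(0,1)$ and a function $f:(0,\delta]\to[0,1]$ with $\limsup_{t\to0}f(t)>0$ such that
\[
m(A_{t,y})\geq f(t)\,m(A)
\]
whenever $A\subset K$ is compact, $y\in K$ and $t\in(0,\delta]$.
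\end{assumption}

The hypothesis of \cite{CH} is the special case $\limsup_{t\to0}f(t)>1/2$.

We fix a strictly convex, non-decreasing function $h:[0,\infty)\to[0,\infty)$ and set $c:=h\circ d$. Such an $h$ is continuous and strictly increasing. The two projections of $X\times X$ are denoted by $P_1,P_2$. A set $\Gamma\subset X\times X$ is \emph{$c$-cyclically monotone} if
\[
\sum_{i=0}^n c(x_i,y_i)\leq\sum_{i=0}^n c(x_i,y_{i+1}),\qquad y_{n+1}:=y_0,
\]
for all $n\geq 0$ and all $(x_0,y_0),\dots,(x_n,y_n)\in\Gamma$. A plan is $c$-cyclically monotone if it is concentrated on such a set.

We use one standard result \cite[Theorems 4.1 and 5.10]{Vi}: \emph{for a continuous non-negative cost on a Polish space, if the infimum \eqref{E:kant} is finite, then it is attained and every minimizer is $c$-cyclically monotone.}

\begin{theorem}\label{T:main}
Let $(X,d,m)$ be a proper, non-branching metric measure space satisfying Assumption \ref{A:main}, and let $\mu_0,\mu_1$ be probability measures on $X$ with $\mu_0\ll m$.
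\begin{itemize}
\item[$i)$] Every $c$-cyclically monotone plan $\pi\in\Pi(\mu_0,\mu_1)$ has the form $(\mathrm{id},T)_\sharp\mu_0$ for a Borel map $T:X\to X$.
\item[$ii)$] If the infimum \eqref{E:kant} is finite, there is exactly one optimal plan. It is induced by a map, and this map is the unique minimizer of \eqref{E:monge} up to $\mu_0$-null sets.
\end{itemize}
\end{theorem}

\section{On Assumption \ref{A:main}}\label{S:assumption}

The condition of \cite{CH} is stable under multiplication of $m$ by a continuous positive density \cite[Section 3]{CH}. For Assumption \ref{A:main} it suffices that the density $g$ be Borel, with $g$ and $1/g$ bounded on compact sets. Indeed, for a given $K$, all the sets $A$ and $A_{t,y}$ involved lie in one compact set. If $0<a\leq g\leq b$ there, then $g\,m$ satisfies the required inequality with $(a/b)f$ in place of $f$.

It follows that Assumption \ref{A:main} is strictly weaker than the condition of \cite{CH}. Give $\R$ the density $1$ on $(-\infty,0)$ and $3$ on $[0,\infty)$. Then Assumption \ref{A:main} holds, because it holds for Lebesgue measure. But for $A=[0,t]$ we have $A_{t,-1}=[-t,-t^2]$, which forces $f(t)\leq1/3$ when $K=[-1,1]$. This example only separates the two hypotheses: its null sets are those of Lebesgue measure.

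\section{Evolution estimates}\label{S:evolution}

For $t\in(0,1)$ define the rescaled cost
\[
c_t(x,y):=\frac{h\big((1-t)\,d(x,y)\big)}{1-t}.
\]
Strict convexity and non-branching enter the proof only through the next lemma.

\begin{lemma}\label{L:convex}
If $z\in Z_t(x,y)$ and $y'\neq y$, then
\[
c_t(x,y')-c_t(x,y)<c(z,y')-c(z,y).
\]
\end{lemma}

\begin{proof}
Let $a:=d(z,y)=(1-t)d(x,y)$ and $b:=d(z,y')$. Since $(1-t)d(x,z)=ta$, the triangle inequality gives $(1-t)d(x,y')\leq ta+(1-t)b$. Therefore
\[
h\big((1-t)d(x,y')\big)\leq h\big(ta+(1-t)b\big)\leq t\,h(a)+(1-t)h(b).
\]
Subtracting $h(a)$ and dividing by $1-t$ gives the claim with $\leq$. In case of equality, strict convexity gives $b=a$, and then strict monotonicity gives $d(x,y')=d(x,y)$. Hence $z\in Z_t(x,y')$, contrary to \eqref{E:nb}.
\end{proof}

We also need the classical potential of Rockafellar \cite{Ro} and R\"uschendorf \cite{Ru}, whose construction we recall.

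\begin{lemma}\label{L:potential}
Let $\Gamma\neq\emptyset$ be $c$-cyclically monotone and $Y:=P_2(\Gamma)$. There is an upper semicontinuous function $\psi:Y\to\R$ such that
\begin{equation}\label{E:potential}
c(z,y')-\psi(y')\leq c(z,y)-\psi(y)\qquad\text{for all }(z,y')\in\Gamma,\ y\in Y.
\end{equation}
\end{lemma}

\begin{proof}
Fix $(x_0,y_0)\in\Gamma$ and let
\[
\psi(y):=\inf\sum_{i=0}^n\big(c(x_i,y_{i+1})-c(x_i,y_i)\big),\qquad y_{n+1}:=y,
\]
where the infimum runs over $n\geq0$ and $(x_1,y_1),\dots,(x_n,y_n)\in\Gamma$. As an infimum of continuous functions, $\psi$ is upper semicontinuous and $\psi<\infty$. Appending $(z,y')\in\Gamma$ to the chains defining $\psi(y')$ gives
\[
\psi(y)\leq\psi(y')+c(z,y)-c(z,y').
\]
Cyclical monotonicity gives $\psi(y_0)\geq0$, so the choice $y=y_0$ shows that $\psi(y')>-\infty$. Thus $\psi$ is finite on $Y$ and \eqref{E:potential} holds.
\end{proof}

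Write $\Gamma(z):=\{y:(z,y)\in\Gamma\}$. The next proposition is the core of the proof.

\begin{proposition}\label{P:null}
Suppose that Assumption \ref{A:main} holds. Let $\Gamma$ be a compact $c$-cyclically monotone set, and let $A\subset X$ be a compact set such that $\Gamma(z)$ has at least two points for every $z\in A$. Then $m(A)=0$.
\end{proposition}

\begin{proof}
We may assume $A\neq\emptyset$. Take $Y$ and $\psi$ from Lemma \ref{L:potential}, and take $\delta$ and $f$ from Assumption \ref{A:main} for the compact set $K:=A\cup Y$. Fix $t\in(0,\delta]$ and define, on $X\times Y$,
\[
\Phi(x,y):=c(x,y)-\psi(y),\qquad \Phi_t(x,y):=c_t(x,y)-\psi(y).
\]
By Lemma \ref{L:convex}, for distinct $y,y'\in Y$ and $z\in Z_t(x,y)$,
\begin{equation}\label{E:key}
\Phi(z,y')\leq\Phi(z,y)\quad\Longrightarrow\quad\Phi_t(x,y')<\Phi_t(x,y).
\end{equation}

\emph{Step 1: the targets.} The set
\[
R:=\{(x,y)\in A\times Y: Z_t(x,y)\cap A\neq\emptyset\}
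\]
is compact, being the projection of a closed subset of $A\times Y\times A$. For $y'\in Y$ the set
\[
U(y'):=\{(x,y)\in A\times Y:\Phi_t(x,y')<\Phi_t(x,y)\}
\]
is open in $A\times Y$, because $\Phi_t(\cdot,y')$ is continuous and $\Phi_t$ is lower semicontinuous.

These sets cover $R$. Indeed, let $(x,y)\in R$ and $z\in Z_t(x,y)\cap A$. Since $\Gamma(z)$ has at least two points, it contains some $y'\neq y$. Then $\Phi(z,y')\leq\Phi(z,y)$ by \eqref{E:potential}, so $(x,y)\in U(y')$ by \eqref{E:key}. Choose a finite, non-empty $F\subset Y$ with $R\subset\bigcup_{y'\in F}U(y')$.

\emph{Step 2: the cells.} The compact sets
\[
E(y):=\{x\in A:\Phi_t(x,y)\leq\Phi_t(x,y')\text{ for all }y'\in F\},\qquad y\in F,
\]
cover $A$. If $x\in E(y)$, then $(x,y)$ lies in no $U(y')$ with $y'\in F$, so $(x,y)\notin R$. Hence the contracted cell $E(y)_{t,y}$ does not meet $A$.

The contracted cells are also pairwise disjoint. Suppose that $z\in E(y)_{t,y}\cap E(y')_{t,y'}$ for distinct $y,y'\in F$. By symmetry we may assume $\Phi(z,y')\leq\Phi(z,y)$. Pick $x\in E(y)$ with $z\in Z_t(x,y)$. Then \eqref{E:key} contradicts the definition of $E(y)$.

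\emph{Step 3: the measure.} By Step 2, the contracted cells are disjoint subsets of the shell
\[
S_t:=\{z\in X:0<d(z,A)\leq t\diam K\}.
\]
Applying Assumption \ref{A:main} to each cell, we obtain
\[
f(t)\,m(A)\leq\sum_{y\in F}f(t)\,m(E(y))\leq\sum_{y\in F}m\big(E(y)_{t,y}\big)\leq m(S_t).
\]
The sets $S_t$ are bounded, hence of finite measure, and they decrease to the empty set as $t\downarrow0$. Thus $m(S_t)\to0$. Since $\limsup_{t\to0}f(t)>0$, we conclude that $m(A)=0$.
\end{proof}

\section{Existence of optimal maps}\label{S:final}

\begin{proof}[Proof of Theorem \ref{T:main}]
$i)$ Let $\pi$ be concentrated on the $c$-cyclically monotone set $\Gamma$. As $c$ is continuous, the closure of $\Gamma$ is $c$-cyclically monotone too, so we may take $\Gamma$ closed. Fix $o\in X$, and for integers $k\geq1$ consider the compact sets
\begin{gather*}
\Gamma_k:=\Gamma\cap\big(\bar B_k(o)\times\bar B_k(o)\big),\\
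A_k:=\{z\in X: d(y,y')\geq1/k\text{ for some }y,y'\in\Gamma_k(z)\}.
\end{gather*}
Proposition \ref{P:null} gives $m(A_k)=0$. Hence $N:=\bigcup_kA_k$, which is the set of all $z$ such that $\Gamma(z)$ has more than one point, is Borel and $m$-null.

On $D:=P_1(\Gamma)\setminus N$ let $T(x)$ be the only point of $\Gamma(x)$, and put $T:=o$ elsewhere. Closed subsets of $X\times X$ have $\sigma$-compact projections. So $D$ is Borel, and so is
\[
D\cap T^{-1}(C)=D\cap P_1\big(\Gamma\cap(X\times C)\big)
\]
for every closed $C\subset X$. Thus $T$ is Borel. Since $\pi(N\times X)=\mu_0(N)=0$, we have $y=T(x)$ for $\pi$-almost every $(x,y)$, that is, $\pi=(\mathrm{id},T)_\sharp\mu_0$.

$ii)$ An optimal plan exists by the result quoted in Section \ref{S:notation}. If $\pi$ and $\pi'$ are optimal, then $(\pi+\pi')/2$ is optimal, hence $c$-cyclically monotone. By $i)$ it is concentrated on the graph of a Borel map $T$. Both $\pi$ and $\pi'$ are then concentrated on this graph, so $\pi=\pi'=(\mathrm{id},T)_\sharp\mu_0$.

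Finally, each competitor $T'$ in \eqref{E:monge} induces a plan $(\mathrm{id},T')_\sharp\mu_0$ of the same cost. Therefore $T$ minimizes \eqref{E:monge}. Any other minimizer induces the unique optimal plan, and so equals $T$ $\mu_0$-almost everywhere.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ARa} L.~Ambrosio and T.~Rajala, \emph{Slopes of Kantorovich potentials and existence of optimal transport maps in metric measure spaces}, Ann. Mat. Pura Appl. 193 (2014), 71--87.

\bibitem{ARi} L.~Ambrosio and S.~Rigot, \emph{Optimal mass transportation in the Heisenberg group}, J. Funct. Anal. 208 (2004), 261--301.

\bibitem{Be} J.~Bertrand, \emph{Existence and uniqueness of optimal maps on Alexandrov spaces}, Adv. Math. 219 (2008), 838--851.

\bibitem{BC} S.~Bianchini and F.~Cavalletti, \emph{The Monge problem for distance cost in geodesic spaces}, Comm. Math. Phys. 318 (2013), 615--673.

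\bibitem{Br} Y.~Brenier, \emph{Polar factorization and monotone rearrangement of vector-valued functions}, Comm. Pure Appl. Math. 44 (1991), 375--417.

\bibitem{CH} F.~Cavalletti and M.~Huesmann, \emph{Existence and uniqueness of optimal transport maps}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 32 (2015), 1367--1377; arXiv:1301.1782.

\bibitem{CM} F.~Cavalletti and A.~Mondino, \emph{Optimal maps in essentially non-branching spaces}, Commun. Contemp. Math. 19 (2017); arXiv:1609.00782.

\bibitem{CMS} D.~Cordero-Erausquin, R.~J. McCann and M.~Schmuckenschl\"ager, \emph{A Riemannian interpolation inequality \`a la Borell, Brascamp and Lieb}, Invent. Math. 146 (2001), 219--257.

\bibitem{Gi} N.~Gigli, \emph{Optimal maps in non branching spaces with Ricci curvature bounded from below}, Geom. Funct. Anal. 22 (2012), 990--999.

\bibitem{Ke} M.~Kell, \emph{Transport maps, non-branching sets of geodesics and measure rigidity}, Adv. Math. 320 (2017), 520--573; arXiv:1704.05422.

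\bibitem{LMS} S.~Li, M.~Magnabosco and T.~Schultz, \emph{Metric conditions that guarantee existence and uniqueness of optimal transport maps}, arXiv:2410.22567.

\bibitem{Mc} R.~J. McCann, \emph{Polar factorization of maps on Riemannian manifolds}, Geom. Funct. Anal. 11 (2001), 589--608.

\bibitem{Ro} R.~T. Rockafellar, \emph{Characterization of the subdifferentials of convex functions}, Pacific J. Math. 17 (1966), 497--510.

\bibitem{Ru} L.~R\"uschendorf, \emph{On $c$-optimal random variables}, Statist. Probab. Lett. 27 (1996), 267--270.

\bibitem{St} S.~B. Stechkin, \emph{Approximation properties of sets in normed linear spaces} (in Russian), Rev. Math. Pures Appl. 8 (1963), 5--18.

\bibitem{Vi} C.~Villani, \emph{Optimal Transport: Old and New}, Grundlehren der mathematischen Wissenschaften 338, Springer, 2009.

\bibitem{Za} T.~Zamfirescu, \emph{Extending Stechkin's theorem and beyond}, Abstr. Appl. Anal. 2005, no.~3, 255--258.

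\end{thebibliography}

\end{document}
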